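\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setlist[enumerate]{label=\textup{(\roman*)}, leftmargin=*}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fix}{\operatorname{Fix}}
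\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\mon}[1]{[#1\rangle}

\begin{document}

\title{Strongly fixed-point-reflecting atlases without formal geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mayeux's theorem on the existence of strongly fixed-point-reflecting atlases for actions of diagonalizable groups on separated algebraic spaces. The known constructions of equivariant affine \'etale charts complete along an orbit, prove an effectivity theorem and apply Artin approximation. We use none of these steps. The chart is obtained directly, as the fixed scheme of a morphism of affine schemes built by linear algebra; the tools are Serre's affineness criterion, Lazard's theorem and the Jacobian criterion. The representability of attractors and the finiteness of pure magnets are then deduced, with complete proofs.
\end{abstract}

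\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a finitely generated abelian group, and let $X$ be an algebraic space over a scheme $S$ with an action $a$ of the diagonalizable group scheme $\D(M)_S$. In Mayeux's algebraic magnetism \cite{AlgMag,Survey}, the submonoids $N$ of $M$ are called \emph{magnets}. Each of them gives a monoid scheme $\A(N)=\Spec(\ZZ[N])$ on which $\D(M)$ acts, and the \emph{attractor} $X^N$ sends an $S$-scheme $T$ to the set of equivariant $S$-morphisms $\A(N)_T\to X$. For $X$ separated, attractors are subfunctors of $X$. One writes $\mho(a)$ for the set of \emph{pure} magnets, that is, of the $N$ such that $X^L=X^N$ implies $N\subseteq L$.

Attractors of affine schemes are read off from gradings. The passage from affine schemes to $X$ goes through a \emph{strongly fixed-point-reflecting atlas}: an equivariant \'etale cover by $S$-affine schemes which reflects the fixed points of all the subgroups $\D(M/Z)_S$ at once (Definition~\ref{def:fpr}). This text gives a new proof of the following statements.

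\begin{enumerate}[label=\textup{(\Alph*)}]
\item (Theorem~\ref{thm:atlas}, Corollary~\ref{cor:rep}.) Suppose that $S$ is separated and that $X\to S$ is separated and locally of finite presentation. Then a strongly fixed-point-reflecting atlas of $X$ exists, and it can be taken $S$-affine when $|X|$ is quasi-compact. All attractors of $X$ are algebraic spaces, separated and locally of finite presentation over $S$.
\item (Theorem~\ref{thm:pure}.) If moreover $S$ and $X\to S$ are quasi-compact, then there are finitely many pure magnets, and each attractor comes from exactly one of them.
\end{enumerate}

Statement (A) is the main statement (A) of \cite{Survey}, and (B) is its consequence labelled (C) there; the hypotheses are unchanged. The results of \cite{Survey} on Bia\l ynicki-Birula decompositions, monoid cohomology and reductive groups are a separate matter and are not discussed. Unlike the proofs of (A) and (C) in \cite{Survey}, the proofs below have not been formalized.

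\subsection*{Earlier work}
The difficulty in (A) is to find an equivariant affine \'etale neighbourhood of an orbit. For a torus acting on a normal variety, Sumihiro \cite{Sumihiro} found Zariski neighbourhoods. For algebraic spaces the result is due to Alper, Hall and Rydh, over an algebraically closed field in \cite{AHR20} and over a base in \cite[Cor.~10.2]{AHR}; see also \cite{AHHR}. They deduce it from their much more general local structure theorem for algebraic stacks, which rests on deformation theory, coherent completeness, Tannaka duality and equivariant Artin algebraization. Romagny \cite[App.~A]{AlgMag} used their result to obtain atlases reflecting the fixed points of one given subgroup.

The proof in \cite[Lem.~6.6]{Survey} translates the strategy of \cite{AHR} into graded algebra. It forms a graded completion along the orbit. It maps the spectrum of this completion to $X$ by a noetherian induction, which uses affine strata, Grothendieck algebraization and formal gluing. It then returns to finite type by Artin approximation, with Artin--Rees estimates to retain \'etaleness. Sections~\ref{sec:splittings} and~\ref{sec:charts} replace all of this.

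\subsection*{The method}
Put $G=\D(M)$, let $V\to X$ be any affine \'etale cover, and let $\cA$ be the direct image of the structure sheaf under the action morphism $G\times V\to X$. For a coherent equivariant submodule $\cF\subseteq\cA$ containing $1$, let $W(\cF)\to X$ be the space of linear forms on $\cF$ with value $1$ at $1$. The construction of a chart around a closed orbit $O$ consists of three observations.
\begin{enumerate}
\item For $\cF$ large, $W=W(\cF)$ is an affine scheme, by Serre's criterion.
\item The morphism $W\to X$ need not be flat. But $\cA$ is flat, so for some $\cF'\supseteq\cF$ the restriction $W(\cF')\to W$ factors, locally on $X$, through an open subscheme of a relative affine space.
\item Since $W$ is affine, there is an equivariant morphism in the opposite direction, defined near the part of $W$ over $O$, such that the composite $h\colon W\dashrightarrow W(\cF')\to W$ contracts each fibre over $O$ to a point.
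\end{enumerate}
The fixed scheme of $h$ is affine and $G$-stable, and over $O$ it is isomorphic to $O$. By (ii) it is locally given by $n$ equations in $n$ unknowns, so it is \'etale over $X$ along $O$. This is the chart.

The ingredients have precedents. The space $W(\cF)$ is a variant, for sheaves that need not be locally free, of Jouanolou's affine torsor \cite{Jouanolou}, and its algebra is the universal splitting algebra used by Deligne \cite[\S7]{Deligne}. Comparing the fixed points of $\beta\circ\alpha$ and of $\alpha\circ\beta$ is a classical device in the theory of the fixed point index \cite{Dold}. We know of no earlier use of these ideas to construct \'etale charts. Sections~\ref{sec:atlases} and~\ref{sec:pure} follow the outline of \cite{Survey}, with shortcuts that are indicated where they occur. No result of \cite{AHHR,AHR20,AHR,AlgMag,Survey} is used in the proofs.

\section{Conventions}\label{sec:conventions}

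Algebraic spaces are those of \cite{Stacks}, with the size conventions of \cite[\S2]{Survey}. Products without a subscript are over $\ZZ$, and a subscript $T$ on a sheaf, a space or a morphism denotes its pullback to $T$. Throughout, $M$ is a finitely generated abelian group and $G=\D(M)=\Spec(\ZZ[M])$. The monomial attached to $m\in M$ is written $\chi^m$. For a magnet $N$, the group of invertible elements of $N$ is $N^\times$. The magnet generated by a subset $E\subseteq M$ is $\mon E$.

A \emph{$G$-space} is an algebraic space with an action of $G$. An action of $\D(M)_S$ on $X$ is the same as an action of $G$ for which $X\to S$ is invariant. An affine $G$-scheme is the spectrum of an $M$-graded ring. On it, stable closed subschemes, equivariant quasi-coherent modules and equivariant linear maps correspond to homogeneous ideals, graded modules and linear maps of degree $0$. If $X$ is separated over $\ZZ$, every morphism from an affine scheme to $X$ is affine.

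The construction of charts relies on the following standard results.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S:serre} (Serre's criterion, \cite[Tag~07V6]{Stacks}.) A quasi-compact and quasi-separated algebraic space on which $H^1$ of every quasi-coherent module vanishes is an affine scheme.
\item\label{S:limit} (\cite[Tag~07SQ]{Stacks}.) If a directed inverse system of quasi-compact and quasi-separated algebraic spaces with affine transition morphisms has an affine limit, then one of its terms is affine.
\item\label{S:lazard} (Lazard's theorem, \cite[Tag~058G]{Stacks}.) A flat module is a filtered colimit of finite free modules. Hence a linear map from a finitely presented module to a flat module factors through a finite free module.
\item\label{S:coherent} (\cite[Prop.~15.4]{LMB}, for $[X/G]$.) On a noetherian $G$-space $X$, an equivariant quasi-coherent module $\cA$ is the directed union of its equivariant coherent submodules.
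\end{enumerate}
We recall how \ref{S:coherent} follows from its non-equivariant version. Let $\mu,q\colon G\times X\to X$ be the action and the projection. For $\cE\subseteq\cA$ coherent, the preimage of $\mu_*q^*\cE$ under $\cA\to\mu_*\mu^*\cA\cong\mu_*q^*\cA$ is an equivariant submodule contained in $\cE$, and these preimages exhaust $\cA$.

We shall also shrink affine $G$-schemes in the usual way.

\begin{lemma}\label{lem:shrink}
Let $U=\Spec(B)$ be an affine $G$-scheme and $O\subseteq U$ a stable closed subscheme. Every stable open neighbourhood of $O$ contains a stable affine open neighbourhood of $O$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $O$, and let $J$ be an ideal defining the complement $C$ of the given neighbourhood. The kernel of the coaction $B\to(B/J)[M]$ is the homogeneous ideal $J'=\bigoplus_m(J\cap B_m)$. Its zero set is the closure of $G\cdot C$, which is $C$. So $I+J'=B$, and taking components of degree $0$ gives $b\in J'\cap B_0$ with $b\equiv1\bmod I$. Take $\Spec(B[1/b])$.
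\end{proof}

\section{Spaces of splittings}\label{sec:splittings}

In this section and the next, $X$ is a $G$-space, separated and of finite type over $\ZZ$. Fix an \'etale surjection $V\to X$ from an affine scheme; no action on $V$ is assumed. The morphism
\[\pi\colon G\times V\longrightarrow X,\qquad(g,v)\longmapsto g\cdot v,\]
is affine and faithfully flat, and it is equivariant for the translation action on the first factor. So $\cA=\pi_*\cO_{G\times V}$ is an equivariant, faithfully flat, quasi-coherent $\cO_X$-algebra. Let $\fF$ be the set of equivariant coherent submodules of $\cA$ containing the section $1$. By \ref{S:coherent}, $\fF$ is directed and its union is $\cA$.

\begin{definition}\label{def:W}
Let $\cF\in\fF$ or $\cF=\cA$. The \emph{space of splittings} $W(\cF)$ is the functor on $X$-schemes
\[T\longmapsto\{\,\ell\colon\cF_T\to\cO_T\ \text{linear}\mid\ell(1)=1\,\}.\]
\end{definition}

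This functor is the relative spectrum of the quotient of $\Sym(\cF)$ in which the section $1$ of $\cF=\Sym^1(\cF)$ is identified with the unit. Thus $W(\cF)$ is a $G$-space, affine over $X$, and of finite type over $X$ if $\cF\in\fF$. If $T\to X$ is equivariant, an equivariant form $\ell$ gives an equivariant morphism $T\to W(\cF)$. For $\cF\subseteq\cF'$, restriction of forms is an equivariant $X$-morphism $W(\cF')\to W(\cF)$.

\begin{lemma}\label{lem:affine}
There is $\cF\in\fF$ such that $W(\cF)$ is an affine scheme.
\end{lemma}

\begin{proof}
The space $T=W(\cA)$ is the limit of the $W(\cF)$, $\cF\in\fF$, so by \ref{S:limit} it suffices to show that $T$ is affine. Let $\pi'\colon T'\to T$ be the base change of $\pi$. It is an affine morphism, and $T'$ is an affine scheme, being affine over $G\times V$. The universal form $\cA_T\to\cO_T$ is a retraction of the unit $\cO_T\to\cA_T$. So every quasi-coherent $\cO_T$-module $\cE$ is a direct summand of $\cE\otimes\cA_T=\pi'_*\pi'^*\cE$. Hence $H^1(T,\cE)$ is a direct summand of $H^1(T',\pi'^*\cE)=0$, and \ref{S:serre} applies.
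\end{proof}

\begin{lemma}\label{lem:factor}
For every $\cF\in\fF$ there is $\cF'\in\fF$ containing $\cF$ such that the restriction $W(\cF')_V\to W(\cF)_V$ factors, over $V$, through an open subscheme $P$ of some $\mathbb A^n_V$.
\end{lemma}

\begin{proof}
By \ref{S:lazard}, the inclusion $\cF_V\to\cA_V$ factors as
\[\cF_V\xrightarrow{\ i\ }\cO_V^n\xrightarrow{\ j\ }\cA_V.\]
Choose $\cF'\supseteq\cF$ in $\fF$ such that $\cF'_V$ contains the image of $j$. View the points of $\mathbb A^n_V$ as linear forms $\xi$ on $\cO^n$, and let $P$ be the open subscheme where $\xi(i(1))$ is invertible. The restriction is the composite of
\[W(\cF')_V\to P,\quad\ell\mapsto\ell\circ j,\qquad\text{and}\qquad P\to W(\cF)_V,\quad\xi\mapsto\frac{\xi\circ i}{\xi(i(1))}.\qedhere\]
\end{proof}

\section{Equivariant charts}\label{sec:charts}

\subsection{Fixed schemes}

For an open subscheme $W'$ of a scheme $W$ and a morphism $h\colon W'\to W$, let $\Fix(h)\subseteq W'$ be the equalizer of $h$ and of the inclusion.

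\begin{lemma}\label{lem:fix}
Let $W$ be a $V$-scheme, $W'\subseteq W$ an open subscheme, and $h\colon W'\to W$ a $V$-morphism which factors, over $V$, through an open subscheme $P$ of $\mathbb A^n_V$. Then $\Fix(h)\to V$ is \'etale at every point at which it is unramified.
\end{lemma}

\begin{proof}
Write $h=\beta\circ\alpha$ with $\alpha\colon W'\to P$ and $\beta\colon P\to W$. Put $P'=\beta^{-1}(W')$ and $h'=\alpha\circ\beta\colon P'\to P$. If a $T$-point $w$ of $W'$ satisfies $\beta\alpha(w)=w$, then $\alpha(w)$ lies in $P'$ and is fixed by $h'$; symmetrically, $\beta$ maps $\Fix(h')$ to $\Fix(h)$. So $\alpha$ and $\beta$ induce mutually inverse $V$-isomorphisms between $\Fix(h)$ and $\Fix(h')$.

The scheme $\Fix(h')$ is defined in the open subscheme $P'$ of $\mathbb A^n_V$ by the $n$ equations $h'_i(\xi)-\xi_i=0$. Its sheaf of differentials over $V$ is the cokernel of their Jacobian matrix. At an unramified point this square matrix is therefore invertible, and the Jacobian criterion shows that $\Fix(h')\to V$ is \'etale there.
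\end{proof}

\subsection{The chart around a closed orbit}

By a \emph{closed orbit} in $X$ we mean a stable closed subspace $O\subseteq X$ equivariantly isomorphic to $\Spec(k[Y])$, for a field $k$ and a subgroup $Y\subseteq M$, with the natural grading of $k[Y]$.

\begin{proposition}[{cf.\ \cite[Cor.~10.2]{AHR}, \cite[Lem.~6.6]{Survey}}]\label{prop:chart}
Let $O\subseteq X$ be a closed orbit. There are an affine $G$-scheme $U$ and an equivariant \'etale morphism $U\to X$ such that $U_O\to O$ is an isomorphism.
\end{proposition}

\begin{proof}
Choose $\cF$ as in Lemma~\ref{lem:affine}, and then $\cF'$ as in Lemma~\ref{lem:factor}. Write $W=W(\cF)=\Spec(B)$ and $W_O=\Spec(B/I)$. The ring $B$ is graded and the ideal $I$ is homogeneous. We identify quasi-coherent modules on affine schemes with their modules of sections.

\emph{Step 1: a splitting on the orbit.} The graded $k[Y]$-algebra $\cA_O$ is nonzero, by faithful flatness. Choose a $k$-linear form $\lambda$ on its component of degree $0$ with $\lambda(1)=1$. For $c\in\cA_O$ homogeneous of degree $m$, put
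\[\ell_O(c)=\chi^m\lambda(\chi^{-m}c)\quad\text{if }m\in Y,\qquad\ell_O(c)=0\quad\text{if }m\notin Y.\]
Then $\ell_O\colon\cA_O\to k[Y]$ is $k[Y]$-linear of degree $0$, and $\ell_O(1)=1$. Its composite with $\cF_O\to\cA_O$ defines a section $\sigma$ of the projection $p\colon W_O\to O$.

\emph{Step 2: the morphism $h$.} Consider the $B$-linear map of degree $0$
\[\bar\ell\colon\ \cF'_W\longrightarrow\cA_W\longrightarrow\cA_{W_O}\xrightarrow{\ p^*\ell_O\ }B/I.\]
By \ref{S:lazard} the first arrow factors through a finite free $B$-module, so $\bar\ell$ lifts to a $B$-linear map $\ell'\colon\cF'_W\to B$. For $c\in\cF'_W$ homogeneous of degree $m$, let $\ell(c)$ be the component of degree $m$ of $\ell'(c)$. This defines a $B$-linear map $\ell$ of degree $0$, which still lifts $\bar\ell$.

The element $b=\ell(1)$ has degree $0$ and $b\equiv1\bmod I$. So $W'=\Spec(B[1/b])$ is a stable affine open subscheme of $W$ containing $W_O$, and the form $\ell/b$ defines an equivariant $X$-morphism $W'\to W(\cF')$. Composing with the restriction gives an equivariant $X$-morphism
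\[h\colon\ W'\longrightarrow W(\cF')\longrightarrow W.\]
Since $\ell/b$ reduces to $\bar\ell$ modulo $I$, the morphism $h_O\colon W_O\to W_O$ is $\sigma\circ p$.

\emph{Step 3: the fixed scheme.} Put $U=\Fix(h)$. It is a stable closed subscheme of $W'$, hence an affine $G$-scheme of finite type over $X$. We have $U_O=\Fix(\sigma\circ p)=\sigma(O)$, so $U_O\to O$ is an isomorphism. In particular $U\to X$ is unramified at the points of $U_O$, this being a condition on fibres. By the choice of $\cF'$, Lemma~\ref{lem:fix} applies to $h_V$, whose fixed scheme is $U_V$. As $V\to X$ is an \'etale cover, $U\to X$ is \'etale at the points of $U_O$.

The \'etale locus of $U\to X$ is open. It is stable, because its formation commutes with base change along the two flat morphisms $G\times X\to X$. We conclude by shrinking $U$ with Lemma~\ref{lem:shrink}.
\end{proof}

\section{Atlases and representability}\label{sec:atlases}

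\subsection{Stabilizer-preserving atlases}

\begin{definition}[{cf.\ \cite[Def.~6.1]{AlgMag}}]\label{def:fpr}
Let $f\colon U\to X$ be an equivariant morphism of $G$-spaces.
\begin{enumerate}
\item We call $f$ \emph{stabilizer-preserving} if, for every scheme $T$ and all $u\in U(T)$ and $g\in G(T)$, the equality $g\cdot f(u)=f(u)$ implies $g\cdot u=u$.
\item We call $f$ \emph{strongly fixed-point-reflecting}, or \emph{strongly-FPR}, if the fixed-point functors satisfy $U^{\D(M/Z)}=U\times_XX^{\D(M/Z)}$ for all subgroups $Z\subseteq M$.
\item Over a base $S$, a \emph{strongly-FPR atlas} is a strongly-FPR \'etale surjection whose source is a disjoint union of stable $S$-affine schemes. It is \emph{$S$-affine} if the union can be taken finite.
\end{enumerate}
\end{definition}

A stabilizer-preserving morphism is strongly-FPR. Stabilizer-preserving morphisms are stable under composition, equivariant base change and disjoint unions on the source. They include the inclusions of stable open subspaces, and the projections $X\times T\to X$ where $G$ acts trivially on $T$.

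The next lemma corresponds to Steps 1--3 of the proof of \cite[Thm.~6.7]{Survey}. The use of Chevalley's theorem is taken from there; the finite subgroups of $G$ replace a computation with idempotents and Vandermonde matrices.

\begin{lemma}\label{lem:stabilizers}
In Proposition~\ref{prop:chart}, the morphism $f\colon U\to X$ can be chosen stabilizer-preserving.
\end{lemma}

\begin{proof}
Let $E'\subseteq E\subseteq G\times U$ be the subgroup schemes over $U$ defined by $g\cdot u=u$ and by $g\cdot f(u)=f(u)$ respectively. Since $X$ is separated, $E$ is closed in $G\times U$. Since $f$ is \'etale, $E'$ is open in $E$: it is the preimage of the diagonal under $E\to U\times_XU$, $(g,u)\mapsto(g\cdot u,u)$. Let $C\subseteq U$ be the image of the closed set $E\setminus E'$. It is stable because $G$ is commutative, and it does not meet $U_O$ because $U_O\to O$ is an isomorphism.

We claim that $C$ is closed. For $n\geq1$ the $n$-torsion subgroup $G[n]=\D(M/nM)$ is finite over $\ZZ$, so the image $C_n\subseteq U$ of $(E\setminus E')\cap(G[n]\times U)$ is closed. A geometric fibre of $E$ is a diagonalizable group over an algebraically closed field. Its group of points is the product of the points of a torus and a finite group, so each of its connected components contains a torsion point. The corresponding fibre of $E'$ is an open subgroup, hence a union of components. Thus $C=\bigcup_nC_n$, and $C$ is stable under specialization. As $U$ is noetherian and $C$ is constructible by Chevalley's theorem, $C$ is closed.

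Over $U\setminus C$ the open immersion $E'\to E$ is surjective, hence an isomorphism. This says that $f$ is stabilizer-preserving on $U\setminus C$. Apply Lemma~\ref{lem:shrink}.
\end{proof}

\begin{theorem}[{\cite[Thm.~6.7]{Survey}}]\label{thm:atlas}
Let $S$ be a separated scheme, and let $\D(M)_S$ act on an algebraic space $X$, separated and locally of finite presentation over $S$. There is a jointly surjective family of stabilizer-preserving \'etale morphisms $U_\alpha\to X$, where each $U_\alpha$ is an affine $G$-scheme mapping into an affine open subscheme $S_\alpha$ of $S$. The family can be taken finite if $|X|$ is quasi-compact.

In particular $\coprod_\alpha U_\alpha\to X$ is a strongly-FPR atlas, which is $S$-affine when the family is finite.
\end{theorem}

\begin{proof}
In Steps 1 and 2, $S$ is affine of finite type over $\ZZ$ and $X$ is of finite type over $S$.

\emph{Step 1: making an orbit closed.} Let $x\in X(k)$, with $k$ a finite field. Put $d=|k^\times|$. Then $k$ is a quotient of the \'etale $\ZZ$-algebra $\Lambda=\ZZ[1/d][t]/(t^d-1)$, so $X_k=X\times\Spec(k)$ is a stable closed subspace of $X_\Lambda=X\times\Spec(\Lambda)$. The stabilizer of $x$ is a closed subgroup scheme of $G_k$, hence is $\D(M/Y)_k$ for a subgroup $Y\subseteq M$. The orbit morphism of $x$ induces an equivariant monomorphism of finite type
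\[o\colon\ O=\Spec(k[Y])=G_k/\D(M/Y)_k\longrightarrow X_k\subseteq X_\Lambda.\]

Let $X'$ be the largest open subspace of $X_\Lambda$ over which $o$ is a closed immersion. It is stable, since $o$ is equivariant and being a closed immersion is fppf local on the target. The morphism $o$ is quasi-finite and separated, so it is finite over a dense open subspace of its schematic image; and a finite monomorphism is a closed immersion. Thus $o^{-1}(X')$ is a nonempty stable open subscheme of the orbit $O$, so it is all of $O$. Hence $O$ is a closed orbit in $X'$.

\emph{Step 2: the case of finite type over $\ZZ$.} The morphism $X'\to X$ is \'etale and stabilizer-preserving. So Proposition~\ref{prop:chart} and Lemma~\ref{lem:stabilizers}, applied to $O\subseteq X'$, give a stabilizer-preserving \'etale morphism from an affine $G$-scheme to $X$ whose image contains $x$. As $x$ varies these open images cover $X$, because every nonempty closed subset of $|X|$ contains a point with values in a finite field.

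\emph{Step 3: the general case.} The action morphism $G\times X\to X$ is open. So if $X_1\subseteq X$ is a quasi-compact open subspace over an affine open subscheme of $S$, then $G\cdot X_1$ is a stable quasi-compact open subspace over the same affine open subscheme. These subspaces cover $X$, so we may assume that $S$ is affine and that $X$ is of finite presentation over $S$. By noetherian approximation \cite[Tags~07SK, 0851]{Stacks}, $X$ with its action is then the base change of a separated algebraic space $X_0$ of finite type, with an action of $\D(M)_{S_0}$, over an affine scheme $S_0$ of finite type over $\ZZ$. The family given by Step~2 for $X_0$ pulls back to the required family for $X$.

If $|X|$ is quasi-compact, finitely many of the $U_\alpha$ cover $X$. Finally, the affine schemes $U_\alpha$ are $S$-affine because $S$ is separated.
\end{proof}

\subsection{Representability}

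For the rest of the text, $S$, $X$ and the family $(U_\alpha\to X)$ are as in Theorem~\ref{thm:atlas}. The deduction of representability from an atlas follows the method of \cite{AHR20} and \cite[\S1]{Richarz} for $\mathbb G_m$, extended to magnets in \cite[\S\S5, 8]{AlgMag}. We include it for completeness.

Let $N$ be a magnet. The functor $X^N$ is an fppf sheaf because $X$ is one. Evaluation at $1\in\A(N)$ is a monomorphism $X^N\to X$. Indeed, for $T=\Spec(R)$, two equivariant morphisms $\A(N)_T\to X$ with the same value at $1$ agree on $G_T$; their equalizer is closed and $R[N]\to R[M]$ is injective, so they are equal. We regard $X^N$ as a subsheaf of $X$.

For each $\alpha$, fix finitely many homogeneous generators $b_{\alpha,i}$ of the $\cO(S_\alpha)$-algebra $\cO(U_\alpha)$, of degrees $m_{\alpha,i}$. A graded homomorphism $\cO(U_\alpha)\to R[N]$ has the form $b\mapsto u(b)\chi^{\deg b}$ for $b$ homogeneous, where $u\colon\cO(U_\alpha)\to R$ is a homomorphism which kills the homogeneous elements of degree outside $N$. As $N$ is a monoid, it is enough to check this on the generators. Hence
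\begin{equation}\label{eq:affine}
U_\alpha^N\ \text{is the closed subscheme of $U_\alpha$ defined by the $b_{\alpha,i}$ with $m_{\alpha,i}\notin N$.}
\end{equation}

Let $e\in\A(N)(\ZZ)$ be the point with $\chi^m(e)=1$ for $m\in N^\times$ and $\chi^m(e)=0$ for $m\in N\setminus N^\times$.

\begin{proposition}[{cf.\ \cite[Prop.~6.1]{Survey}}]\label{prop:lift}
Let $f\colon U\to X$ be a stabilizer-preserving \'etale morphism from an affine $G$-scheme. Then $U^N\to X^N$ is the base change of $f$ along $X^N\to X$, $\varphi\mapsto\varphi(e)$.
\end{proposition}

\begin{proof}
Let $T=\Spec(R)$ be an affine $S$-scheme, $\varphi\in X^N(T)$, and $u\in U(T)$ with $f(u)=\varphi(e)$. We must show that $\varphi$ has a unique equivariant lift to $U$ with value $u$ at $e$.

The magnet $N$ is the directed union of its finitely generated submonoids $N_i$ containing $N^\times$. Since $X$ is locally of finite presentation, $X^N(T)=\colim_iX^{N_i}(T)$, compatibly with evaluation at $e$, and likewise for $U$. So we may assume that $N$ is finitely generated.

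Let $J\subseteq R[N]$ be the ideal spanned by the $\chi^m$, $m\in N\setminus N^\times$, and put $T_j=\Spec(R[N]/J^j)$. The morphism $G_T\to T_1=\D(N^\times)_T$, $g\mapsto g\cdot e$, is the fppf quotient by $\D(M/N^\times)_T$. This subgroup fixes $\varphi(e)$, hence fixes $u$. So $g\mapsto g\cdot u$ descends to the unique equivariant lift of $\varphi|_{T_1}$ with value $u$ at $e$. As $f$ is \'etale, this lift extends uniquely to a lift of $\varphi|_{T_j}$ for each $j$. These extensions are equivariant, by the uniqueness of such extensions on $G\times T_j$.

The fibre product $\A(N)_T\times_XU$ is the spectrum of a graded $R[N]$-algebra $Q$, and the lifts just obtained form a compatible system of graded $R[N]$-algebra maps $Q\to R[N]/J^j$. This system comes from a unique graded $R[N]$-algebra map $Q\to R[N]$, provided that for each $m\in N$ the component of degree $m$ of $J^j$ vanishes for large $j$. As $J^j$ is spanned by monomials, it suffices to check that $\chi^m\notin\bigcap_jJ^j$ when $R=\ZZ$. By Krull's intersection theorem in the noetherian ring $\ZZ[N]$, this intersection is killed by an element of $1+J$, whereas $\chi^m$ is not a zero divisor.
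\end{proof}

\begin{corollary}[{\cite[Cor.~6.12]{Survey}}]\label{cor:rep}
For every magnet $N$, the morphism $\coprod_\alpha U_\alpha^N\to X^N$ is representable, \'etale and surjective. The attractor $X^N$ is an algebraic space, separated and locally of finite presentation over $S$. If $|X|$ is quasi-compact, so is $|X^N|$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:lift}, the morphism is a base change of $\coprod_\alpha U_\alpha\to X$. By \eqref{eq:affine}, each $U_\alpha^N$ is an affine scheme of finite presentation over $S_\alpha$. Since $X^N\to X$ is a monomorphism, the diagonal of $X^N$ over $S$ is a base change of that of $X$, hence is representable by closed immersions. This proves the first two assertions. For the last one, take the family finite.
\end{proof}

\section{Pure magnets}\label{sec:pure}

\begin{theorem}[{\cite[Thm.~13.4, Cor.~13.7]{Survey}}]\label{thm:pure}
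Let $S$ be a separated quasi-compact scheme, and let $a$ be an action of $\D(M)_S$ on an algebraic space $X$, separated and of finite presentation over $S$. Then the set $\mho(a)$ is finite, and every attractor of $X$ equals $X^N$ for exactly one $N\in\mho(a)$.
\end{theorem}

Step~2 below adapts the case of two magnets in \cite[Lem.~13.2]{Survey}, with the group $G\times G$ taking the place of iterated attractors.

\begin{proof}
\emph{Step 1: finiteness.} Take the family $(U_\alpha)$ finite, and let $\Sigma\subseteq M$ be the finite set of the degrees $m_{\alpha,i}$. By Corollary~\ref{cor:rep}, the subsheaf $X^N$ of $X$ is the image of $\coprod_\alpha U_\alpha^N\to X$. By \eqref{eq:affine} it depends only on $N\cap\Sigma$, so that $X^N=X^{\mon{N\cap\Sigma}}$. Hence a pure magnet is generated by a subset of $\Sigma$, and $\mho(a)$ is finite.

\emph{Step 2: if $X^N=X^L$, then $X^{N\cap L}=X^N$.} Let $G\times G=\D(M\times M)$ act on $X$ and on the $U_\alpha$ through the multiplication of $G$. The morphisms $U_\alpha\to X$ are still stabilizer-preserving, and $b_{\alpha,i}$ now has degree $(m_{\alpha,i},m_{\alpha,i})$. So $U_\alpha^{N\times L}=U_\alpha^{N\cap L}\subseteq U_\alpha^N$ by \eqref{eq:affine}, and Corollary~\ref{cor:rep} gives
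\[X^{N\times L}=X^{N\cap L}\subseteq X^N\]
as subsheaves of $X$.

Conversely, let $\varphi\colon\A(N)_T\to X$ be equivariant. The morphism $(y,y')\mapsto\varphi(yy')$ shows that $\varphi$, viewed as an $\A(N)_T$-valued point of $X$, lies in $X^N$, hence in $X^L$. So there is $\Psi\colon\A(N)_T\times\A(L)\to X$, equivariant in the second variable, with $\Psi(y,1)=\varphi(y)$. It is equivariant in the first variable too, since $\Psi(gy,-)$ and $g\cdot\Psi(y,-)$ are points of $X^L$ with the same value at $1$. Therefore $\varphi(1)=\Psi(1,1)$ lies in $X^{N\times L}=X^{N\cap L}$.

\emph{Step 3: the bijection.} Among the magnets with a given attractor, choose $N$ with $N\cap\Sigma$ minimal, and put $N_0=\mon{N\cap\Sigma}$. Then $X^{N_0}=X^N$ by Step~1. If $X^L=X^N$, then Step~2 and minimality give $N\cap L\cap\Sigma=N\cap\Sigma$, so $N_0\subseteq L$. Thus $N_0$ is pure. Two pure magnets with the same attractor contain each other, so $N_0$ is the only pure magnet with this attractor.
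\end{proof}

\begin{thebibliography}{10}

\bibitem{AHHR}
Jarod Alper, Daniel Halpern-Leistner, Jack Hall, and David Rydh, \emph{Artin algebraization for pairs with applications to the local structure of stacks and Ferrand pushouts}, arXiv:2205.08623.

\bibitem{AHR20}
Jarod Alper, Jack Hall, and David Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. (2) \textbf{191} (2020), 675--738.

\bibitem{AHR}
Jarod Alper, Jack Hall, and David Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162v4.

\bibitem{Deligne}
Pierre Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift, Vol.~II, Progress in Mathematics, vol.~87, Birkh\"auser, Boston, 1990, pp.~111--195.

\bibitem{Dold}
Albrecht Dold, \emph{Fixed point index and fixed point theorem for Euclidean neighborhood retracts}, Topology \textbf{4} (1965), 1--8.

\bibitem{Jouanolou}
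Jean-Pierre Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, Algebraic $K$-theory I, Lecture Notes in Mathematics, vol.~341, Springer, 1973, pp.~293--316.

\bibitem{LMB}
G\'erard Laumon and Laurent Moret-Bailly, \emph{Champs alg\'ebriques}, Ergebnisse der Mathematik und ihrer Grenzgebiete (3), vol.~39, Springer, Berlin, 2000.

\bibitem{AlgMag}
Arnaud Mayeux, \emph{Algebraic magnetism}, with an appendix by Matthieu Romagny, Semigroup Forum \textbf{113} (2026), 126--201.

\bibitem{Survey}
Arnaud Mayeux, \emph{Algebraic magnetism, formally verified and extended: a survey}, arXiv:2509.04274.

\bibitem{Richarz}
Timo Richarz, \emph{Spaces with $\mathbb G_m$-action, hyperbolic localization and nearby cycles}, J. Algebraic Geom. \textbf{28} (2019), 251--289.

\bibitem{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

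\bibitem{Sumihiro}
Hideyasu Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\end{thebibliography}

\end{document}
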